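\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}\def\II{\mathbb I}
\def\E{\mathscr E}\def\U{\mathscr U}\def\LL{\mathscr L}
\def\nn{\nabla}\def\pp{\partial}\def\rr{\rho}\def\si{\sigma}
\def\vv{\varepsilon}\def\dd{\delta}\def\La{\Lambda}
\def\<{\langle}\def\>{\rangle}\def\d{{\rm d}}\def\e{{\rm e}}
\def\Ric{{\rm Ric}}\def\Hess{{\rm Hess}}

\title{\bf The HWI Inequality with Sharp Leading Constant on Manifolds with Nonconvex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a weighted Riemannian manifold with nonconvex boundary the entropy is not displacement semiconvex, and the known HWI inequalities lose a factor in the leading term. We show that this loss can be removed. Under assumptions weaker than those of F.-Y. Wang,
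$$H(\nu_0)\le H(\nu_1)+W_2(\nu_0,\nu_1)\sqrt{I(\nu_0)}+\frac{K_*}2W_2(\nu_0,\nu_1)^2$$
holds for arbitrary probability measures $\nu_0,\nu_1$. The coefficient one is optimal, and $K_*$ exceeds the Bakry--\'Emery constant by an amount of optimal order in the concavity of the boundary. When $\nu_1$ is the reference measure, a Dynkin condition on the concave part of the boundary replaces our assumption on the local time. The proof corrects the log-Harnack inequality by a Feynman--Kac factor whose potential is supported in a boundary layer.
\end{abstract}
\noindent AMS subject Classification: 60J60, 58J65, 49Q22.\\
Keywords: HWI inequality, nonconvex boundary, local time, Robin semigroup.

\section{Introduction}

Throughout, $M$ is a connected complete Riemannian manifold of dimension $d$ with smooth boundary $\pp M$, inward unit normal $N$ and second fundamental form $\II(X,X)=-\<\nn_XN,X\>$. We write $\rr$ for the distance on $M$, $\rr_\pp$ for the distance to $\pp M$, and $\pp_rM=\{\rr_\pp<r\}$. Take $V\in C^2(M)$ such that $\mu(\d x)=\e^{V(x)}\d x$ is a probability measure, put $Z=\nn V$ and $L=\Delta+Z$, and suppose that
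\begin{equation}\label{C}\Ric-\nn Z\ge-K\end{equation}
for some $K\in\R$. The reflecting $L$-diffusion, its boundary local time and its semigroup are denoted by $X_t$, $l_t$ and $P_t$. For a probability measure $\nu=u\mu$ let
$$H(\nu)=\mu(u\log u),\qquad I(\nu)=4\mu(|\nn\sqrt u|^2),$$
with the value $+\infty$ when these are undefined. Let $W_2$ be the Wasserstein distance for the cost $\rr^2$.

If $\pp M$ is empty or convex, the HWI inequality
\begin{equation}\label{HWI}
H(\nu_0)\le H(\nu_1)+W_2(\nu_0,\nu_1)\sqrt{I(\nu_0)}+\frac{K_*}2W_2(\nu_0,\nu_1)^2
\end{equation}
holds with $K_*=K$; see \cite{OV,BGL} and \cite[Chapter 20]{V}. Such inequalities are always understood for $I(\nu_0)<\infty$ and $W_2(\nu_0,\nu_1)<\infty$. The choice $\nu_0=f^2\mu$, $\nu_1=\mu$ gives the original form of Otto and Villani,
\begin{equation}\label{HWI1}
\mu(f^2\log f^2)\le2\sqrt{\mu(|\nn f|^2)}\,W_2(f^2\mu,\mu)+\frac{K_*}2W_2(f^2\mu,\mu)^2,\qquad\mu(f^2)=1.
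\end{equation}

Wang \cite{W} (see also \cite{W10}) treated nonconvex boundaries under the following assumption.

\paragraph{(A)} \emph{$\II$ is bounded, the sectional curvature has an upper bound, the injectivity radius ${\rm i}_{\pp M}$ of the boundary is positive, and $Z$ is bounded on some $\pp_rM$.}
\medskip

Let $\II\ge-\si$ with $\si\ge0$, and let $\eta(s)=\sup_x\EE^x\e^{2\si l_s}$. From Hsu's gradient estimate \cite{Hsu} and the symmetry of the Robin semigroup, \cite[Theorem 1.2]{W} derives
\begin{equation}\label{Wang}
H(\nu)\le I(\nu)\int_0^t\e^{2Ks}\eta(s)\,\d s+\frac{W_2(\nu,\mu)^2}{4\int_0^t\e^{-2Ks}\eta(s)^{-1}\d s},\qquad t>0.
\end{equation}
Here $\eta(s)-1$ is of order $\si\sqrt s$. Optimizing in $t$ therefore leaves either an extra term of order $\si W_2^{3/2}I^{1/4}$ or, as in the corollary in \cite{W}, a leading constant larger than that of (\ref{HWI1}). The later result \cite[Corollary 1.3]{W14} uses a conformal factor $\phi\ge1$ which makes the boundary convex, and has the leading constant $2\|\phi\|_\infty^4$. Related estimates are in \cite{CTT}.

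Neither of the two standard proofs of (\ref{HWI}) extends to this setting. The entropy is not displacement semiconvex \cite{Han}, and the term $\si\sqrt t$ cannot be removed from the gradient estimate of $P_t$ \cite{W09,St}. We prove that (\ref{HWI}) holds nevertheless. We use the following two conditions, both implied by {\bf(A)}.

\paragraph{(B1)} \emph{There are $\si,z\ge0$ and $r>0$ such that $\II\ge-\si$, and $|Z|\le z$ on $\pp_rM$.}
\paragraph{(B2)} \emph{There are $a\ge1$ and $t_0>0$ such that $\sup_x\EE^xl_t\le a\sqrt t$ for $t\le t_0$.}
\medskip

Under {\bf(B1)} we set
$$\La=\frac{\sqrt d}r+z+d\si+\sqrt{|K|}.$$

\begin{thm}\label{T1}
Assume $(\ref{C})$, {\bf(B1)} and {\bf(B2)}. Then $(\ref{HWI})$ holds for all $\nu_0,\nu_1$ with
$$K_*=K+Ca^6\si\big(\La+t_0^{-1/2}\big),$$
where $C$ is a universal constant.
\end{thm}

For (\ref{HWI1}) less is needed. Let $\II^-\ge0$ be the negative part of the smallest eigenvalue of $\II$. The next hypothesis is of the Neumann--Dynkin type studied in \cite{BT}. It prescribes no rate, and it ignores the local time on the convex part of the boundary.

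\begin{thm}\label{T2}
There are universal constants $\dd,C>0$ with the following property. Assume $(\ref{C})$, {\bf(B1)}, and
$$\vv:=\sup_{x\in M}\EE^x\int_0^T\II^-(X_s)\,\d l_s\le\frac\dd d\qquad\text{for some }0<T\le\frac{\dd^2}{\La^2}.$$
Let $K_*=K+C\vv/T$. Then $(\ref{HWI1})$ holds. More generally, $(\ref{HWI})$ holds with $2H(\nu_1)$ in place of $H(\nu_1)$. Moreover, for every probability density $u$,
\begin{equation}\label{FD}I((P_tu)\mu)\le\e^{2K_*t}I(u\mu),\qquad t\ge0.\end{equation}
\end{thm}

For compact $M$ and constant $V$, \cite{CFM} gives (\ref{FD}) for small $t$ with the factor $\exp[4\si\sqrt{t/\pi}+O(t)]$. Thus the $\sqrt t$ term can be dropped there too.

Theorem \ref{T1} applies whenever (\ref{C}) holds and $\pp M$ is compact. In the setting of \cite{W} it reads as follows.

\begin{cor}\label{Cor}
Assume $(\ref{C})$ and {\bf(A)}. Let $\si,\gamma\ge0$ and $\kappa>0$ satisfy $-\si\le\II\le\gamma$ and ${\rm Sect}_M\le\kappa$. Let
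$$0<r\le\min\Big\{{\rm i}_{\pp M},\ \frac1{\sqrt\kappa}\arcsin\frac{\sqrt\kappa}{\sqrt{\kappa+\gamma^2}}\Big\},\qquad z=\sup_{\pp_rM}|Z|<\infty.$$
Then $(\ref{HWI})$ and $(\ref{HWI1})$ hold with $K_*=K+C\si\big(\frac dr+z+d\si+\sqrt{|K|}\big)$, where $C$ is universal.
\end{cor}

For $\si=0$ this is exactly the Otto--Villani inequality. In the Appendix we show three things. The leading constant in (\ref{HWI}) cannot be lowered on any manifold. The order $\si/r$ of $K_*-K$ is optimal, even for (\ref{HWI1}). Without the bound on $Z$ near the boundary, (\ref{HWI}) may fail for every $K_*$. We do not optimize $C$, and we do not know whether the factor $2$ in Theorem \ref{T2} can be replaced by $1$.

Let us describe the proof. As in \cite{BGL,W}, write $u_s=P_su$ and
\begin{equation}\label{split}H(u\mu)=\int_0^tI(u_s\mu)\,\d s+H(u_t\mu),\end{equation}
and bound the last term by a log-Harnack inequality. We first show that the loss in the gradient estimate can be confined to a boundary layer:
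$$|\nn P_s\varphi|^2\le\e^{2Ks}P_s\big((1+\alpha)|\nn\varphi|^2\big),\qquad s\le t,$$
where $\alpha$ has height of order $\si\sqrt t$ and is supported within distance of order $\sqrt t$ from $\pp M$. We then multiply $u_{2t}$ by a Feynman--Kac factor, chosen so that the log-Harnack inequality holds with the constant of the convex case. This creates extra mass, which a Li--Yau estimate bounds by the Fisher information contained in the layer. By a trace inequality, that cost is absorbed by the Hessian term in the dissipation of $I(u_s\mu)$, up to an error which only changes $K$.

Sections 2 and 3 contain the preparatory estimates. The two theorems are proved in Sections 4 and 5.

\section{Local time estimates and the gradient estimate}

In Sections 2--5 we assume (\ref{C}) and {\bf(B1)}. Fix a locally Lipschitz function $Q$ on $\pp M$ with $\II^-\le Q\le\si$, and put
$$A_t=\int_0^tQ(X_s)\,\d l_s,\qquad k(t)=\sup_x\EE^xA_t,\qquad P_t^{\lambda Q}\varphi(x)=\EE^x\big[\varphi(X_t)\e^{\lambda A_t}\big].$$
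We suppose that $T>0$ and $\vv\ge0$ satisfy
\begin{equation}\label{S}\La^2T\le\dd^2,\qquad k(T)\le\vv\le\dd/d.\end{equation}
The letter $c$ denotes universal constants, which may change from line to line and do not depend on $\dd$. The universal constant $\dd\in(0,1)$ is required to be small at finitely many places. We use freely that $|K|$, $z^2$ and $d/r^2$ are at most $\La^2\le1/T$.

Write $\E(\varphi,\psi)=\mu(\<\nn\varphi,\nn\psi\>)$ and $\E(\varphi)=\E(\varphi,\varphi)$ on $H^1=H^1(\mu)$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. The Revuz measure of $l_t$ is the weighted area measure $\mu_\pp$ on $\pp M$. By completeness there are compactly supported cutoffs $0\le\vartheta_n\uparrow1$ with $|\nn\vartheta_n|\le1/n$. As $\mu$ is finite, $X_t$ does not explode.

We recall three standard facts. First, Khasminskii's lemma gives
\begin{equation}\label{Kh}\sup_x\EE^x\e^{\lambda A_t}\le1+2\lambda k(t)\qquad\text{if }\lambda\ge0,\ \lambda k(t)\le\tfrac12.\end{equation}
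By the Markov property, $P_t^{\lambda Q}1\le2$ for $\lambda\le38d$ and $t\le3T$, and $P_t^{2Q}1\le\e^{4\vv(1+t/T)}$ for all $t$.

Second, let $\varkappa$ be the Revuz measure of a positive continuous additive functional $A'$ with $\sup_x\EE^xA'_T\le b$. Its $1/T$-potential is at most $2b$, so \cite[Theorem 3.1]{SV} gives
\begin{equation}\label{form}\varkappa(\varphi^2)\le2b\big(\E(\varphi)+T^{-1}\mu(\varphi^2)\big),\qquad\varphi\in H^1.\end{equation}

Third, for $0\le\lambda\le38d$ the form $\E(\varphi)-\lambda\mu_\pp(Q\varphi^2)$ is therefore closed on $H^1$, and $P_t^{\lambda Q}$ is the associated symmetric semigroup \cite{AM}. It solves the heat equation with the Robin condition $Nv+\lambda Qv=0$.

By local parabolic regularity, for $t>0$ these solutions are locally $W^{2,p}$ up to the boundary for all $p<\infty$. Neumann solutions are locally $W^{3,p}$ and smooth in time. This suffices for the local computations below, which hold almost everywhere. We use Bochner's formula and the boundary identity in the form
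\begin{equation}\label{Bo}
\begin{split}
&\Gamma_2(v):=\tfrac12L|\nn v|^2-\<\nn v,\nn Lv\>\ge|\Hess_v|^2-K|\nn v|^2,\\
&N|\nn v|^2=2\II(\nn v,\nn v)\ge-2Q|\nn v|^2\qquad\text{if }Nv=0.
\end{split}
\end{equation}
The following is the gradient estimate of \cite{Hsu,W}. We include a proof because {\bf(A)} is not assumed.

\begin{lem}\label{LG}
For $\varphi\in H^1$ and $t>0$, $|\nn P_t\varphi|\le\e^{Kt}P_t^Q|\nn\varphi|$ a.e.
\end{lem}

\begin{proof}
Apply (\ref{Bo}) to $(|\nn P_t\varphi|^2+\lambda)^{1/2}$ and let $\lambda\downarrow0$. This shows that $\e^{-Kt}|\nn P_t\varphi|$ is a local weak subsolution of $\pp_tv=Lv$, $Nv+Qv=0$. Hence so is
$$w=\big(\e^{-Kt}|\nn P_t\varphi|-P_t^Q|\nn\varphi|\big)^+,$$
which is continuous in $L^2(\mu)$ and vanishes at $t=0$. Testing with $\vartheta_n^2w$ and using (\ref{form}),
$$\frac12\frac\d{\d t}\|\vartheta_nw\|^2\le-\E(\vartheta_nw)+\mu_\pp(Q\vartheta_n^2w^2)+\frac{\|w\|^2}{n^2}\le\frac{\|\vartheta_nw\|^2}T+\frac{\|w\|^2}{n^2}.$$
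Gronwall's lemma and $n\to\infty$ give $w=0$.
\end{proof}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{G2}|\nn P_t\varphi|^2\le\e^{2Kt+4\vv(1+t/T)}P_t|\nn\varphi|^2,\qquad t\ge0.\end{equation}
The identity $P_t\varphi^2-(P_t\varphi)^2=2\int_0^tP_s|\nn P_{t-s}\varphi|^2\d s$ then yields
\begin{equation}\label{Po}c^{-1}t|\nn P_t\varphi|^2\le P_t\varphi^2-(P_t\varphi)^2\le ctP_t|\nn\varphi|^2,\qquad t\le2T.\end{equation}
The first inequality extends to all bounded measurable $\varphi$.

Since $\rr_\pp$ need not be smooth on any $\pp_rM$, we use the Laplacian comparison for $\rr_\pp$ (cf.\ \cite[Lemma 3.1]{W}) in weak form.

\begin{lem}\label{LD}
Let $\psi\in C^{1,1}([0,\infty))$ be nonincreasing with compact support. Put $\Psi=\psi(\rr_\pp)$ and $w=\psi''(\rr_\pp)+\psi'(\rr_\pp)(\La+\La^2\rr_\pp)$. Then
\begin{equation}\label{weak}-\E(\Psi,\varphi)\ge\mu(w\varphi)+\psi'(0)\mu_\pp(\varphi)\end{equation}
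for all Lipschitz $\varphi\ge0$ with compact support. If $\psi'(0)=0$ or {\bf(B2)} holds, then
\begin{equation}\label{Dyn}P_s\Psi(x)\ge\Psi(x)+\int_0^sP_vw(x)\,\d v+\psi'(0)\EE^xl_s,\qquad x\in M,\ s\ge0,\end{equation}
where the last term is omitted when $\psi'(0)=0$.
\end{lem}

\begin{proof}
On $\pp M$ we have $L\rr_\pp=-{\rm tr}\,\II+\<Z,N\>\le\La$. Along a normal geodesic, before the cut locus,
$$(L\rr_\pp)'=-|\Hess_{\rr_\pp}|^2-(\Ric-\nn Z)(\nn\rr_\pp,\nn\rr_\pp)\le\La^2.$$
In normal coordinates over $\pp M$, the logarithmic derivative of the density of $\mu$ along these geodesics is $L\rr_\pp$. Integrate by parts along each of them. The term at the cut point is nonnegative because $\psi'\le0$, and (\ref{weak}) follows.

In either of the two cases, (\ref{weak}) extends to $0\le\varphi\in H^1$; under {\bf(B2)} use (\ref{form}) for $\mu_\pp$. Apply it to $P_v\varphi$ and integrate in $v$. Since $\int_0^s\mu_\pp(P_v\varphi)\d v=\mu(\varphi\,\EE^\cdot l_s)$, we get (\ref{Dyn}) for a.e.\ $x$. Applying $P_\lambda$ and letting $\lambda\downarrow0$ gives it for every $x$.
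\end{proof}

Fix a smooth nonincreasing $\xi_0$ which equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$, and put
$$\xi=\xi_0(\rr_\pp/r),\qquad\chi=\xi^2.$$
Then $|\nn\xi|\le c\La/\sqrt d$, and $L\chi\ge-c\La^2$ weakly by (\ref{weak}).

\begin{lem}\label{Lchi}
For $s\le2T$:
\begin{enumerate}
\item[$(1)$] $P_s\chi\ge\frac12$ on $\pp M$;
\item[$(2)$] $P_s^{2Q}\chi\le2\chi+c\La^2s$ on $M$;
\item[$(3)$] $P_s^{2Q}1_{\pp_{r/4}M}\le c\La^2s$ on $M\setminus\pp_{r/2}M$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from (\ref{Dyn}), and (2) is clear on $\pp_{r/2}M$. Let $r/2\le\rr_\pp(x)\le3r/4$ and $\rr_x=\rr(x,\cdot)$. The ball $\{\rr_x<r/4\}$ lies in $\pp_rM\setminus\pp_{r/4}M$. In this ball, off the cut locus of $x$, the index lemma with linearly growing fields, (\ref{C}) and an integration by parts give
$$L\rr_x\le\frac{d-1}{\rr_x}+\frac{K\rr_x}3+z,\qquad\text{hence}\qquad L\rr_x^2\le cr^2\La^2.$$
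Let $\tau$ be the exit time from the ball. Kendall's formula \cite{Ke} gives $\EE^x\rr_x(X_{s\wedge\tau})^2\le cr^2\La^2s$, and so $\PP^x(\tau\le s)\le c\La^2s$. No local time accumulates before $\tau$, so for $0\le\varphi\le1$,
$$P_s^{2Q}\varphi(x)\le\EE^x[\varphi(X_s);s<\tau]+2\PP^x(\tau\le s).$$
As $\chi\le2\chi(x)+c\rr_x^2/r^2$, this proves (2) and (3) at $x$. If $\rr_\pp(x)>3r/4$, use the strong Markov property at the hitting time of $\{\rr_\pp=3r/4\}$.
\end{proof}

\section{Fisher information and a Li--Yau estimate}

Let $\U$ be the class of probability densities $u$ in the domain of the Neumann generator for which $u$, $1/u$, $|\nn u|$ and $Lu$ are bounded. Fix $u\in\U$. By (\ref{G2}), $u_s=P_su$ satisfies such bounds uniformly on bounded time intervals. We write
$$f=\log u_s,\qquad G=|\nn f|^2,\qquad g_s=\sqrt{u_sG},\qquad\LL=L+2\<\nn f,\nn\cdot\>-\pp_s,$$
$$I_s=\mu(g_s^2)=I(u_s\mu),\qquad D_s=\mu(u_s|\Hess_f|^2),\qquad E_s=dD_s+I_s/T.$$
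Then $\pp_sf=Lf+G$, and
\begin{equation}\label{id}\LL\pp_sf=0,\qquad\LL G=2\Gamma_2(f),\qquad(L-\pp_s)(u_s\varphi)=u_s\LL\varphi.\end{equation}
The bound on $Z$ enters this section through
\begin{equation}\label{dim}|Lf|\le\sqrt d\,|\Hess_f|+z\sqrt G\qquad\text{on }\pp_rM.\end{equation}
Lemma \ref{LG} and the Cauchy--Schwarz inequality give $g_{s+v}^2\le\e^{2Kv}P_v^{2Q}g_s^2$. As in \cite{W}, the symmetry of the Robin semigroup turns this into
\begin{equation}\label{prop}\mu(\varphi g_{s+v}^2)\le c\,\mu(g_s^2P_v^{2Q}\varphi),\qquad\varphi\ge0,\ v\le2T.\end{equation}

The next lemma localizes a quartic inequality found in \cite{Wi}. In bounded Euclidean domains, that inequality was used to absorb nonconvex boundary terms in \cite{JWZ}.

\begin{lem}\label{LF}
$D_s$ is locally integrable on $[0,\infty)$, and for a.e.\ $s$,
\begin{equation}\label{H2}\E(\xi g_s)+T^{-1}\|\xi g_s\|^2+\|\xi L\sqrt{u_s}\|^2\le cE_s.\end{equation}
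With $K_1=K+c\vv/T$ we have $I_s\le\e^{2K_1s}I_0$ for all $s\ge0$, and
\begin{equation}\label{gain}\int_0^tI_s\,\d s\le I_0\int_0^t\e^{2K_1s}\d s-\frac t{16}\int_0^{t/2}D_s\,\d s,\qquad t\le T.\end{equation}
\end{lem}

\begin{proof}
Integrate $(L-\pp_s)g_s^2=2u_s\Gamma_2(f)$ against $\vartheta_n^2$ and use (\ref{Bo}). The functions $u_s,G$ are bounded, $|\nn g_s^2|\le u_sG^{3/2}+2u_s\sqrt G\,|\Hess_f|$, and $\mu_\pp(Q)<\infty$ by (\ref{form}). So the cutoff term can be absorbed by Young's inequality. Letting $n\to\infty$, we find that $D_s$ is locally integrable and that, in the sense of distributions,
\begin{equation}\label{dI}I_s'\le-2D_s+2KI_s+2\mu_\pp(Qg_s^2).\end{equation}

Let $D_s<\infty$ and $q=\mu(\chi u_sG^2)$. Integration by parts and (\ref{dim}) give
$$q=-\mu(u_s\chi G\,Lf)-\mu\big(u_s\<\nn(\chi G),\nn f\>\big)\le\sqrt q\,\big((\sqrt d+2)\sqrt{D_s}+c\La\sqrt{I_s}\big).$$
Thus $q\le cE_s$. Now (\ref{H2}) follows from (\ref{dim}) and
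$$|\nn g_s|\le\sqrt{u_s}\,\big(|\Hess_f|+\tfrac12G\big),\qquad L\sqrt{u_s}=\tfrac12\sqrt{u_s}\,\big(Lf+\tfrac12G\big).$$

By (\ref{form}) and (\ref{H2}), $\mu_\pp(Qg_s^2)\le c\vv E_s\le c\dd D_s+c\vv I_s/T$. Hence (\ref{dI}) implies $I_s'\le-D_s+2K_1I_s$, and so
$$I_s\le\e^{2K_1s}I_0-\int_0^s\e^{2K_1(s-v)}D_v\,\d v.$$
Since $|K_1|T\le1$ and $\e^{-2}/2\ge1/16$, integration gives (\ref{gain}).
\end{proof}

Next we prove a Li--Yau estimate near the boundary and deduce a Hardy inequality. The use of a negative power of a Feynman--Kac solution as the coefficient of $G$ is due to Zhang and Zhu \cite{ZZ}.

\begin{lem}\label{LH}
For $0<s\le2T$ and bounded Lipschitz $\psi$,
$$\mu(\chi G\psi^2u_s)\le c\,\mu(|\nn\psi|^2u_s)+\frac{cd}s\,\mu(\psi^2u_s).$$
\end{lem}

\begin{proof}
(a) Let $p=16d+3$ and $J=\frac12(P_s^{2pQ}1)^{-1/p}$. Then
$$\tfrac14\le J\le\tfrac12,\qquad NJ=2QJ,\qquad(L-\pp_s)J=(16d+4)|\nn J|^2/J.$$
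The function $Y=JG-\pp_sf$ is bounded, $NY\ge0$ by (\ref{Bo}), and
\begin{equation}\label{LfY}-Lf=(1-J)G+Y.\end{equation}
We claim that $\chi Y\le32d/s$. By (\ref{id}) and the inequalities
$$2|\nn J||\nn G|\le J|\Hess_f|^2+\frac{4G|\nn J|^2}J,\qquad2G^{3/2}|\nn J|\le\frac{JG^2}{16d}+\frac{16d\,G|\nn J|^2}J,$$
we have
$$\LL Y\ge J\Big(|\Hess_f|^2-\frac{G^2}{16d}-2KG\Big).$$
On $\{\chi Y>0\}$ put $S=Y+G/2$. There $G\le2S$ and $-Lf\ge S$, so (\ref{dim}) gives $|\Hess_f|^2\ge S^2/(2d)-z^2G/d$. Therefore
$$\LL Y\ge\frac{S^2}{16d}-3\La^2S.$$
Let $\Sigma=\chi S$, so that $\chi Y\le\Sigma$ and $\chi G\le2\Sigma$. The bounds on $\nn\xi$ and $L\chi$ give, weakly on $\{\chi Y>0\}$,
$$\LL(\chi Y)-2\<\nn\log\chi,\nn(\chi Y)\>\ge\frac1\chi\Big(\frac{\Sigma^2}{16d}-c\La^2\Sigma-\frac{c\La}{\sqrt d}\Sigma^{3/2}\Big).$$
On $\{\chi Y>32d/s\}$ we have $\Sigma\ge16d\La^2/\dd^2$. So for small $\dd$ the right side is at least $\Sigma^2/(32d)\ge32d/s^2$ there. On the same set $\chi$ is bounded below, since $Y$ is bounded.

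Hence $w=(\chi Y-32d/s)^+$ is a weak Neumann subsolution of $\pp_sw=Lw+\<\mathbf b,\nn w\>$ with a bounded field $\mathbf b$. It is bounded and vanishes for small $s$. Testing with $\vartheta_n^2w$ as in Lemma \ref{LG} gives $w=0$. This proves the claim.

(b) Let $\varphi=\xi\psi$. By integration by parts, (\ref{LfY}) and (a),
\begin{align*}
\mu(\varphi^2Gu_s)&=-\mu(\varphi^2u_sLf)-2\mu(\varphi u_s\<\nn\varphi,\nn f\>)\\
&\le\Big(\frac34+\frac18\Big)\mu(\varphi^2Gu_s)+\frac{32d}s\mu(\psi^2u_s)+8\mu(|\nn\varphi|^2u_s).
\end{align*}
It remains to note that $|\nn\varphi|^2\le2|\nn\psi|^2+c\psi^2/s$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Sections 4.1 and 4.2 use only the assumptions of Section 2, and serve for both theorems.

\subsection{A corrected log-Harnack inequality}

We start with the interpolation argument of \cite{BGL,W}, stated for supersolutions.

\begin{lem}\label{LHJ}
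Let $\alpha\ge0$ be bounded and continuous on $M$, and let $\omega>0$ be continuous on $[0,t]$. Assume that
$$|\nn P_s\varphi|^2\le\omega(s)P_s\big((1+\alpha)|\nn\varphi|^2\big),\qquad0<s\le t,$$
for all $\varphi\in C_b^1(M)$. Let $F$ be continuous on $[0,t]\times M$ and $C^{1,2}$ for $s>0$, with $F$, $\nn F$ and $(\pp_s-L)F$ bounded. If $NF=0$ and $(\pp_s-L)F\ge(1+\alpha)|\nn F|^2$, then
$$P_tF_0(x)\le F_t(y)+\frac{\rr(x,y)^2}{4\int_0^t\omega(s)^{-1}\d s},\qquad x,y\in M.$$
\end{lem}

\begin{proof}
By It\^o's formula, $\Phi_s=P_sF_{t-s}$ satisfies $\pp_s\Phi_s\le-|\nn\Phi_s|^2/\omega(s)$. Hence $\frac\d{\d s}\Phi_s(x_s)\le\omega(s)|\dot x_s|^2/4$ along any Lipschitz curve. Take a minimal curve from $x_0=y$ to $x_t=x$ with speed proportional to $1/\omega(s)$, and integrate.
\end{proof}

\begin{prp}\label{P}
Let $u\in\U$, $0<t\le T$ and $k(t)\le b\le\vv$. Let $\beta$ be Lipschitz, with $0\le\beta\le\chi$ and $P_s\beta\ge\frac12$ on $\pp M$ for all $s\le t$. Put
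$$\alpha=12b\beta,\qquad R=\int_t^{2t}\mu(\alpha g_s^2)\,\d s.$$
Then there is a bounded continuous function $j\ge1$ such that
\begin{equation}\label{mass}\mu\big((j^2-1)u_{2t}\big)\le16\e R\end{equation}
and
\begin{equation}\label{logH}P_t\log u_t(x)\le\log\big(\sqrt j\,u_{2t}\big)(y)+\frac{\rr(x,y)^2}{4\int_0^t\e^{-2Ks}\d s},\qquad x,y\in M.\end{equation}
\end{prp}

\begin{proof}
(a) Note that $\alpha\le12\dd\chi/d\le\frac12$. Let $\tau_\pp$ be the hitting time of $\pp M$. For $s\le t$, the strong Markov property, (\ref{Kh}) and the assumption on $\beta$ give
$$\EE^x\e^{2A_s}\le1+4b\,\PP^x(\tau_\pp\le s),\qquad P_s\alpha(x)\ge6b\,\PP^x(\tau_\pp\le s).$$
Consequently
$$\EE^x\frac{\e^{2A_s}}{1+\alpha(X_s)}\le\EE^x\e^{2A_s}-\frac23P_s\alpha(x)\le1.$$
By Lemma \ref{LG} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Ga}|\nn P_s\varphi|^2\le\e^{2Ks}P_s\big((1+\alpha)|\nn\varphi|^2\big),\qquad0<s\le t,\ \varphi\in C_b^1(M).\end{equation}
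Both sides are continuous, so this holds everywhere.

(b) For $s\in[t,2t]$ let $\zeta_s$ be the Feynman--Kac solution of
$$\pp_s\zeta=L\zeta+4\alpha G\zeta,\qquad N\zeta=0,\qquad\zeta_t=u_t.$$
The potential is nonnegative, bounded and locally H\"older continuous. So $\zeta$ is a bounded classical solution and $\zeta_s\ge u_s$. Its gradient is bounded by Duhamel's formula and (\ref{Po}). Put $j_s=\zeta_s/u_s$ and $F=\frac12(f+\log\zeta)$. Then
\begin{align*}
(\pp_s-L)F&=\tfrac12|\nn f|^2+\tfrac12|\nn\log\zeta|^2+2\alpha G\\
&=|\nn F|^2+|\nn F-\nn f|^2+2\alpha|\nn f|^2\ \ge\ (1+\alpha)|\nn F|^2,
\end{align*}
because $2\alpha\le1$. Lemma \ref{LHJ}, applied to $F_{t+s}$, and (\ref{Ga}) give (\ref{logH}) with $j=j_{2t}$.

(c) Let $m(s)=\mu((j_s^2-1)u_s)$. We have $\LL j_s=-4\alpha Gj_s$. Integrating (\ref{id}) with $\varphi=j_s^2$ against $\vartheta_n$ and letting $n\to\infty$, we obtain
$$m'(s)=-2\mu(|\nn j_s|^2u_s)+8\mu(\alpha Gj_s^2u_s).$$
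Use $j_s^2\le2(j_s-1)^2+2$, Lemma \ref{LH} with $\psi=j_s-1$, and $(j_s-1)^2\le j_s^2-1$. This gives
$$m'(s)\le(c\dd-2)\mu(|\nn j_s|^2u_s)+\frac{c\dd}tm(s)+16\mu(\alpha g_s^2)\le\frac{m(s)}t+16\mu(\alpha g_s^2).$$
As $m(t)=0$, Gronwall's lemma yields (\ref{mass}).
\end{proof}

\subsection{Reduction to a short time entropy estimate}

\begin{lem}\label{LR}
Let $\theta\in\{1,2\}$. Suppose that for all $u\in\U$, $0<t\le T$ and all $\nu_1$,
\begin{equation}\label{key}H(u_t\mu)\le\theta H(\nu_1)+\frac{W_2(u\mu,\nu_1)^2}{4\int_0^t\e^{-2Ks}\d s}+c\vv t\int_0^{t/2}E_s\,\d s.\end{equation}
Let $K_*=K+C\vv/T$, with $C$ a large universal constant. Then $(\ref{HWI})$ holds with $\theta H(\nu_1)$ in place of $H(\nu_1)$, and $(\ref{FD})$ holds.
\end{lem}

\begin{proof}
Write $W=W_2(\nu_0,\nu_1)$ and $I=I(\nu_0)$, and assume $H(\nu_1)<\infty$. We first prove
\begin{equation}\label{Lag}H(\nu_0)\le\theta H(\nu_1)+I\int_0^t\e^{2K_*s}\d s+\frac{W^2}{4\int_0^t\e^{-2K_*s}\d s},\qquad t>0.\end{equation}
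The right side is increasing in $K_*$.

(a) Let $\nu_0=u\mu$ with $u\in\U$, and let $t\le T$. The last term of (\ref{key}) is at most
$$c\dd t\int_0^{t/2}D_s\,\d s+\frac{c\vv}Tt^2I.$$
Insert (\ref{gain}) and (\ref{key}) into (\ref{split}). For small $\dd$ the terms containing $D_s$ have a nonpositive sum. Since $\int_0^t(\e^{2K_*s}-\e^{2K_1s})\d s\ge\e^{-2}(K_*-K_1)t^2$, we obtain (\ref{Lag}).

(b) Let $u\in\U$ and $t>T$. By (\ref{G2}), Lemma \ref{LHJ} applies to $F_s=\log u_{t+s}$ with $\alpha=0$ and $\omega(s)=\e^{2Ks+4\vv(1+s/T)}$. Integrate its conclusion against an optimal coupling of $\nu_0$ and $\nu_1$. Since $\nu_0(P_t\log u_t)=H(u_t\mu)$ and
\begin{equation}\label{ent}\nu_1(\varphi)\le H(\nu_1)+\log\mu(\e^\varphi)\qquad\text{for bounded }\varphi,\end{equation}
we get $H(u_t\mu)\le H(\nu_1)+W^2/(4\int_0^t\omega^{-1})$.

Let $K_2=K+10\vv/T$, and let $\bar s$ be the mean of the probability measure on $[0,t]$ proportional to $\e^{-2K_2s}\d s$. This mean increases with $t$, and $|K_2|T\le\frac14$, so $\bar s\ge T/4$. By Jensen's inequality,
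$$\int_0^t\frac{\d s}{\omega(s)}\ge\e^{\vv(16\bar s/T-4)}\int_0^t\e^{-2K_2s}\d s\ge\int_0^t\e^{-2K_2s}\d s.$$
Together with (\ref{split}) and $I_s\le\e^{2K_1s}I$, this gives (\ref{Lag}).

(c) We remove the condition $u\in\U$ in three steps. First let $u$ and $1/u$ be bounded. Then $u^{(n)}=n\int_{1/n}^{2/n}P_su\,\d s$ lies in $\U$ by (\ref{Po}), and tends to $u$ in $H^1$. So $H$ and $I$ converge. Kuwada's lemma \cite[Lemma 6.1]{AGS} gives
\begin{equation}\label{Ku}W_2(u\mu,u_s\mu)^2\le s\int_0^sI(u_v\mu)\,\d v,\end{equation}
so $W_2(u^{(n)}\mu,u\mu)\to0$, and (\ref{Lag}) passes to the limit.

If $u$ is only bounded, replace both $\nu_i$ by $(1-\frac1n)\nu_i+\frac1n\mu$. By convexity the right side of (\ref{Lag}) does not increase, and the left side is lower semicontinuous.

For general $u$, let $\pi$ be an optimal coupling, and use the marginals of the probability measure $c_n\min\{1,n/u(x)\}\pi(\d x,\d y)$. Here $c_n\to1$. The quantities $I$ and $W^2$ are multiplied by at most $c_n$, and the entropy of the second marginal tends to $H(\nu_1)$ by dominated convergence. Thus (\ref{Lag}) holds in general. The same approximations and the lower semicontinuity of $I$ give (\ref{FD}) from Lemma \ref{LF}.

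(d) With $\lambda=\int_0^t\e^{2K_*s}\d s$, the last two terms of (\ref{Lag}) equal
$$\lambda I+\frac{W^2}{4\lambda}+\frac{K_*}2W^2.$$
Minimizing in $\lambda$ finishes the proof, unless $K_*=-\kappa<0$ and $W>\sqrt I/\kappa$.

In that case, integrating (\ref{FD}) gives the log-Sobolev inequality $H(\nu)\le I(\nu)/(2\kappa)$ for all $\nu$. By the Otto--Villani theorem on metric spaces \cite{GL}, it implies $\kappa W_2(\nu,\mu)^2\le2H(\nu)$. Let $w_i=W_2(\nu_i,\mu)$. Then $\kappa w_0\le\sqrt I$, so the case already treated applies to the pair $(\nu_0,\mu)$. Hence
$$H(\nu_0)-H(\nu_1)\le w_0\sqrt I-\frac\kappa2(w_0^2+w_1^2)\le(w_0+w_1)\sqrt I-\frac\kappa2(w_0+w_1)^2.$$
The right side is at most $W\sqrt I-\kappa W^2/2$, because $\sqrt I/\kappa<W\le w_0+w_1$.
\end{proof}

\subsection{The boundary layer}

\begin{proof}[Proof of Theorem \ref{T1}]
Take
$$Q=\si,\qquad T=\dd^2a^{-6}\big(\La+t_0^{-1/2}\big)^{-2},\qquad\vv=a^3\si\sqrt T.$$
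Then (\ref{S}) holds, $3T\le t_0$, and $\vv/T=\dd^{-1}a^6\si(\La+t_0^{-1/2})$. By Lemma \ref{LR} it suffices to prove (\ref{key}) with $\theta=1$. For $0<t\le T$ let
$$h=4a\sqrt t,\qquad\beta=\big((1-\rr_\pp/h)^+\big)^2,\qquad b=a\si\sqrt t,\qquad\alpha=12b\beta.$$
We have $h\La\le4\dd$, so $h\le r/4$ and $h(\La+\La^2h)\le\frac12$. Therefore (\ref{Dyn}) gives
\begin{equation}\label{layer}P_s\beta(x)\ge\beta(x)+\frac1{h^2}\int_0^sP_v\beta(x)\,\d v-\frac2h\EE^xl_s.\end{equation}
For $x\in\pp M$ and $s\le t$ this implies $P_s\beta(x)\ge\frac12$, so Proposition \ref{P} applies. Integrate (\ref{logH}) against an optimal coupling. By (\ref{ent}) and (\ref{mass}),
\begin{equation}\label{HR}H(u_t\mu)\le H(\nu_1)+\frac{W_2(u\mu,\nu_1)^2}{4\int_0^t\e^{-2Ks}\d s}+16\e R.\end{equation}

It remains to estimate $R$. Taking $s=3T$ in (\ref{layer}),
$$b':=\sup_M\int_0^{3T}P_v\alpha\,\d v\le12b\big(h^2+2ah\sqrt{3T}\big)\le c\vv t.$$
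Writing $\e^{2A_v}=1+\int_0^v\d\e^{2A_s}$ and using the Markov property, we get
$$\int_0^{3T}P_v^{2Q}\alpha\,\d v\le b'\sup_x\EE^x\e^{2A_{3T}}\le c\vv t.$$
Fix $v\le2t$. Since $P_s\le P_s^{2Q}$ on nonnegative functions, $\int_0^TP_s(P_v^{2Q}\alpha)\,\d s\le c\vv t$. So (\ref{form}) for the measure $(P_v^{2Q}\alpha)\mu$, together with (\ref{H2}), gives
$$\mu(\chi g_s^2P_v^{2Q}\alpha)\le c\vv tE_s\qquad\text{whenever }D_s<\infty.$$
On the other hand, $(1-\chi)P_v^{2Q}\alpha\le cb\La^2t\le c\vv t/T$ by Lemma \ref{Lchi}(3). Combining these bounds with (\ref{prop}), for a.e.\ $s\in[0,t/2]$ we have
$$\mu(\alpha g_{s'}^2)\le c\vv tE_s,\qquad s'\in[t,2t].$$
Integrating in $s'$ and averaging in $s$ gives $R\le c\vv t\int_0^{t/2}E_s\,\d s$. Now (\ref{key}) follows from (\ref{HR}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $r_1=\kappa^{-1/2}\arcsin\sqrt{\kappa/(\kappa+\gamma^2)}$. The comparison theorem of \cite{Ka}, in the form used in \cite[Section 2]{W}, gives on $\pp_rM$
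$$\Delta\rr_\pp\ge-(d-1)\sqrt\kappa\cot\big(\sqrt\kappa(r_1-\rr_\pp)\big)\ge-\frac{d-1}{r_1-\rr_\pp}.$$
So $L\rr_\pp\ge-t_0^{-1/2}$ on $\pp_{r/2}M$, where $t_0=(2d/r+z)^{-2}$. For $t\le t_0$ the function $\Psi=\sqrt t\,((1-\rr_\pp/\sqrt t)^+)^2$ satisfies
$$0\le\Psi\le\sqrt t,\qquad N\Psi=-2,\qquad L\Psi\le4/\sqrt t.$$
It\^o's formula gives $2\EE^xl_t\le5\sqrt t$. Thus {\bf(B2)} holds with $a=3$, and Theorem \ref{T1} applies.
\end{proof}

The last argument proves {\bf(B2)} whenever $\rr_\pp$ is smooth and $L\rr_\pp$ is bounded below on some $\pp_rM$. In particular it does so when $\pp M$ is compact.

\section{Proof of Theorem \ref{T2}}

Take $Q=\II^-$, so that (\ref{S}) holds with $\vv=k(T)$. By Lemma \ref{LR} it suffices to prove (\ref{key}) with $\theta=2$. By Lemma \ref{Lchi}(1), Proposition \ref{P} applies with $\beta=\chi$ and $b=\vv$. The layer is no longer thin, so $R$ is larger than before. We compensate with the quantity
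$$B=\|\sqrt{u_{2t}}-1\|^2.$$

(a) Let $\psi=j^{1/4}\sqrt{u_{2t}}$. By (\ref{mass}), both $\mu(\psi^2)-1$ and $\|\psi-\sqrt{u_{2t}}\|^2$ are at most $16\e R$. Hence
$$2\log\mu(\psi)\le2\mu(\psi)-2=\mu(\psi^2)-1-\|\psi-1\|^2\le32\e R-\frac B2.$$
Integrate (\ref{logH}) against an optimal coupling and apply (\ref{ent}) to $\log\psi$. We obtain
\begin{equation}\label{HB}H(u_t\mu)\le2H(\nu_1)+\frac{W_2(u\mu,\nu_1)^2}{4\int_0^t\e^{-2Ks}\d s}+32\e R-\frac B2.\end{equation}

(b) Fix $s\in(0,t/2]$ with $D_s<\infty$. Put $\varphi=\sqrt{u_s}$ and $q=t\mu(\chi g_s^2)=4t\mu(\chi|\nn\varphi|^2)$. We claim that
\begin{equation}\label{q}q\le c(B+t^2E_s).\end{equation}
By integration by parts and (\ref{H2}),
\begin{equation}\label{q1}q=-4t\,\mu\big((\varphi-1)(\chi L\varphi+\<\nn\chi,\nn\varphi\>)\big)\le ct\sqrt{E_s}\,\|\xi(\varphi-1)\|.\end{equation}
For $v=2t-s$ we have $u_{2t}=P_v\varphi^2$, and so
$$\|\xi(\varphi-1)\|\le\sqrt B+\big\|\xi\big(\sqrt{P_v\varphi^2}-P_v\varphi\big)\big\|+\|\xi(P_v\varphi-\varphi)\|.$$
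By (\ref{Po}) and Lemma \ref{Lchi}(2), the square of the second term is at most
$$\mu\big(\chi(P_v\varphi^2-(P_v\varphi)^2)\big)\le ct\mu(|\nn\varphi|^2P_v\chi)\le c(q+t^2E_s).$$
For the third term, let $w_v=P_v\varphi-\varphi$ for $0\le v\le2t$. Using $\E(P_v\varphi)\le\E(\varphi)$,
\begin{align*}
\frac\d{\d v}\|\xi w_v\|^2&=-2\mu(\chi\<\nn w_v,\nn P_v\varphi\>)-2\mu(w_v\<\nn\chi,\nn P_v\varphi\>)\\
&\le\tfrac12\mu(\chi|\nn\varphi|^2)+t^{-1}\|\xi w_v\|^2+ct\La^2\E(\varphi).
\end{align*}
Thus $\|\xi w_v\|^2\le c(q+t^2E_s)$ as well. Now (\ref{q1}) gives $q^2\le ct^2E_s(B+q+t^2E_s)$, which implies (\ref{q}).

(c) By (\ref{prop}), Lemma \ref{Lchi}(2) and (\ref{q}),
$$R\le c\vv(q+t^2\La^2I_s)\le c\vv(B+t^2E_s)\qquad\text{for a.e. }s\in[0,t/2].$$
Averaging in $s$ gives $R\le c\dd B+c\vv t\int_0^{t/2}E_s\,\d s$. For small $\dd$, the first term is absorbed by $-B/2$ in (\ref{HB}). This proves (\ref{key}) with $\theta=2$.\qed

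\section{Appendix: sharpness}

\begin{prp}
\begin{enumerate}
\item[$(1)$] On no manifold as in Theorem \ref{T1} can the coefficient of $W_2\sqrt I$ in $(\ref{HWI})$ be replaced by some $c_0<1$, whatever the value of $K_*$.
\item[$(2)$] For each $c_0>0$ there is $c_1>0$ with the following property. If $r,\si>0$ and $r\si\le c_1$, there is a compact flat surface with constant $V$, $|\II|\le\si$ and ${\rm i}_{\pp M}\ge r$, on which the validity of
$$H(\nu)\le c_0W_2(\nu,\mu)\sqrt{I(\nu)}+\frac{K_*}2W_2(\nu,\mu)^2\qquad\text{for all }\nu$$
forces $K_*\ge c_1\si/r$.
\item[$(3)$] There is a weighted planar domain with bounded $\II$ and ${\rm i}_{\pp M}>0$ which satisfies $(\ref{C})$ with $K=0$ and {\bf(B2)}, and on which $(\ref{HWI})$ fails for every $K_*$.
\end{enumerate}
\end{prp}

On the surfaces in (2), Corollary \ref{Cor} gives $K_*\le C\si/r$. Letting $r\to0$ also shows that $K_*$ cannot be bounded in terms of (\ref{C}) and {\bf(B1)} alone.

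\begin{proof}
(1) We may assume $c_0,K_*\ge0$. Let $u\in\U$ be nonconstant, and put $\nu_0=u\mu$, $\nu_1=u_t\mu$ and $\bar I_t=t^{-1}\int_0^tI_s\,\d s$. By (\ref{split}) and (\ref{Ku}), the inequality with coefficient $c_0$ implies
\begin{equation}\label{test}\bar I_t\le c_0\sqrt{\bar I_tI_0}+\frac{K_*t}2\bar I_t.\end{equation}
Letting $t\to0$ gives $c_0\ge1$.

(2) Let $b\ge2$, $\ell=2b\sqrt{r/\si}$, $\varphi(x)=2r(1+b^2\sin^2(x/\ell))$, and
$$M=\{(x,y)\in(\R/2\pi\ell\mathbb Z)\times\R:\ |y|\le\varphi(x)\}.$$
Since $|\varphi''|\le\si$, we have $|\II|\le\si$, and the normal map of each boundary curve is injective up to distance $1/\si$. As $\varphi\ge2r$, it follows that ${\rm i}_{\pp M}\ge r$ when $r\si\le1$. The diameter is at most $\pi\ell+4r(1+b^2)$. This is at most $4\ell$ if $r\si$ is small in terms of $b$.

Let $\psi(x)$ equal $1$ on $[0,\pi\ell]$, decrease linearly to $0$ on the two adjacent intervals of length $\ell/b$, and vanish elsewhere. Then $\mu(\psi=1)=\frac12$. The area of $M$ is at least $4\pi r\ell b^2$, and $\varphi\le4r$ on these two intervals, so $\mu(0<\psi<1)\le2b^{-3}$. For $\nu=\psi^2\mu/\mu(\psi^2)$ we get
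$$H(\nu)\ge\log\frac43>\frac14,\qquad I(\nu)\le\frac{16}{b\ell^2},\qquad W_2(\nu,\mu)\le4\ell.$$
Choose $b$ with $16c_0/\sqrt b\le\frac18$. Then $K_*\ge1/(64\ell^2)=\si/(256b^2r)$.

(3) Let $\varphi$ be smooth and even, with $\varphi'\ge0$ on $[0,\infty)$ and $\varphi'(x)=\sin^2x$ for $x\ge1$. Put
$$M=\{(x,y)\in\R^2:\ y\ge\varphi(x)\},\qquad V=-\frac{x^2}2-\sqrt{1+y^2}+{\rm const}.$$
Then $-1\le\Hess_V\le0$, $\II$ is bounded and ${\rm i}_{\pp M}>0$. On a small collar we use as coordinates $n=\rr_\pp$ and the abscissa $x'$ of the nearest boundary point. Their first and second derivatives are bounded. Since $x'\varphi'(x')\ge0$ and $|x-x'|\le n$,
$$\<Z,\nn n\>=\frac{x\varphi'(x')-y/\sqrt{1+y^2}}{\sqrt{1+\varphi'(x')^2}}$$
is bounded below on the collar. So {\bf(B2)} holds, by the remark at the end of Section 4.

Suppose that (\ref{HWI}) holds with some $K_*\ge0$. Let $u>0$ be a smooth density, constant outside a compact set, with $Nu=0$. Then $u_s=u+sLu+o(s)$ in $H^1$ and $\|u_s-u\|_\infty=O(s)$, so $I_s$ is differentiable at $0$. Inequality (\ref{test}) with $c_0=1$ gives $I_0'\le2K_*I_0$, that is,
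\begin{equation}\label{nec}-\mu_\pp\big(u\,\II(\nn f,\nn f)\big)\le\mu(u\Gamma_2(f))+K_*\mu(u|\nn f|^2),\qquad f=\log u.\end{equation}
This inequality is homogeneous in $u$. It also holds when $u$ is the fourth power of a function in $C_0^\infty(M)$ and $Nu=0$: apply it to $u+\lambda$, and let $\lambda\downarrow0$ by dominated convergence.

Let $p\in\pi\mathbb N$ be large and $h=p^{-1/4}$. Let $m(x')$ be the value of $NV$ at the boundary point with abscissa $x'$. For $p-2h\le x'\le p-h$,
$$\II\le-h/2,\qquad m=O(p^{1/2}),\qquad m'=O(p^{3/4}),\qquad m''=O(p).$$
Fix $0\le\vartheta\in C_0^\infty((-1,1))$ equal to $1$ near $0$, and set
$$\psi=\vartheta(n\sqrt p)\,\vartheta\Big(\frac{2(x'-p)}h+3\Big),\qquad u=\e^{-V+nm(x')}\psi^4.$$
Then $Nu=0$. The support of $\psi$ has area $O(p^{-3/4})$. On it, $nm=O(1)$, $|\nn\psi|=O(\sqrt p)$, $|\Hess_\psi|=O(p)$, and the gradient and Hessian of $-V+nm$ are $O(p)$. Hence the right side of (\ref{nec}) is $O(p^2p^{-3/4})=O(p^{5/4})$.

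The integrand on the left side of (\ref{nec}) is nonnegative. On a boundary arc of length comparable to $h$ we have $\psi=1$ and $|\nn f|\ge p/2$. So the left side is at least a positive constant times $h^2p^2=p^{3/2}$. This is a contradiction for large $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Albeverio and Z.-M. Ma, \emph{Perturbation of Dirichlet forms: lower semiboundedness, closability, and form cores,} J. Funct. Anal. 99(1991), 332--356.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below,} Invent. Math. 195(2014), 289--391.

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations,} J. Math. Pures Appl. 80(2001), 669--696.

\bibitem{BT} M. Bormann and D. Tewodrose, \emph{A Dynkin condition for manifolds with boundary,} arXiv:2605.31223.

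\bibitem{CFM} J.-B. Casteras, M. Flaim and L. Monsaingeon, \emph{Entropy and Fisher information in non-convex domains: one chain to rule them all,} arXiv:2512.05826.

\bibitem{CTT} L.-J. Cheng, A. Thalmaier and J. Thompson, \emph{Functional inequalities on manifolds with non-convex boundary,} arXiv:1711.04307.

\bibitem{GL} N. Gigli and M. Ledoux, \emph{From log Sobolev to Talagrand: a quick proof,} Discrete Contin. Dyn. Syst. 33(2013), 1927--1935.

\bibitem{Han} B.-X. Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds,} arXiv:1902.00942.

\bibitem{Hsu} E. P. Hsu, \emph{Multiplicative functional for the heat equation on manifolds with boundary,} Michigan Math. J. 50(2002), 351--367.

\bibitem{JWZ} J. Jiang, H. Wu and S. Zheng, \emph{Global existence and asymptotic behavior of solutions to a chemotaxis-fluid system on general bounded domain,} arXiv:1409.0412.

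\bibitem{Ka} A. Kasue, \emph{Applications of Laplacian and Hessian comparison theorems,} Adv. Stud. Pure Math. 3, North-Holland, 1984, 333--386.

\bibitem{Ke} W. S. Kendall, \emph{The radial part of Brownian motion on a manifold: a semimartingale property,} Ann. Probab. 15(1987), 1491--1500.

\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality,} J. Funct. Anal. 173(2000), 361--400.

\bibitem{SV} P. Stollmann and J. Voigt, \emph{Perturbation of Dirichlet forms by measures,} Potential Anal. 5(1996), 109--138.

\bibitem{St} K.-T. Sturm, \emph{Gradient and transport estimates for heat flow on nonconvex domains,} arXiv:2502.01915.

\bibitem{V} C. Villani, \emph{Optimal Transport, Old and New,} Springer, Berlin, 2009.

\bibitem{W} F.-Y. Wang, \emph{Robin heat semigroup and HWI inequality on manifolds with boundary,} arXiv preprint, August 2009.

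\bibitem{W09} F.-Y. Wang, \emph{Second fundamental form and gradient of Neumann semigroups,} J. Funct. Anal. 256(2009), 3461--3469.

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications,} J. Math. Pures Appl. 94(2010), 304--321.

\bibitem{W14} F.-Y. Wang, \emph{Modified curvatures on manifolds with boundary and applications,} arXiv:1102.3552.

\bibitem{Wi} M. Winkler, \emph{Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops,} Comm. Partial Differential Equations 37(2012), 319--351.

\bibitem{ZZ} Q. S. Zhang and M. Zhu, \emph{Li--Yau gradient bounds on compact manifolds under nearly optimal curvature conditions,} J. Funct. Anal. 275(2018), 478--515.

\end{thebibliography}
\end{document}
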